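# A colouring proof of Ryzhikov's theorem on self-joinings of rank-one transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryzhikov proved that if $\nu$ is an ergodic self-joining of an infinite rank-one transformation, then some weak limit of off-diagonal measures dominates $\frac12\nu$. We give a short, self-contained proof. It colours the integers with finitely many colours and estimates one sum in two ways. It needs no choice lemma, extremal argument or ergodic theorem, and it treats finite and infinite measure alike.

## 1. The theorem

Let $T$ be an invertible measure-preserving transformation of a non-atomic Lebesgue space $(X,\mu)$. We take $X=\mathbb R$ (the infinite case) or $X=[0,1)$ (the finite case), with Lebesgue measure. Spaces with atoms are a trivial case, covered in §4.

The transformation $T$ has **rank one** if there are towers of disjoint *levels*
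$$E_j,\ TE_j,\ \dots,\ T^{h_j}E_j,\qquad 0<\mu(E_j)<\infty,$$
with the following property. For every set $A$ of finite measure, there are unions $A_j$ of levels of the $j$-th tower such that $\mu(A\,\triangle\,A_j)\to0$. The towers need not be nested.

Write $S=T\times T$. A **self-joining** is an $S$-invariant measure on $X\times X$ with both marginals equal to $\mu$. It is **ergodic** if every $S$-invariant set is null or conull. The **off-diagonal** self-joinings are given by
$$\Delta^k(A\times B)=\mu(A\cap T^{-k}B),\qquad k\in\mathbb Z.$$
A **rectangle** is a set $A\times B$ with $\mu(A),\mu(B)<\infty$. Unless stated otherwise, convergence of measures means convergence on every rectangle.

> **Theorem** (Ryzhikov [1, Theorem 1]). *Let $\nu$ be an ergodic self-joining of a rank-one transformation. There are integers $k(n)$ and a nonnegative measure $\nu'$ such that*
> $$\Delta^{k(n)}\longrightarrow \tfrac12\nu+\nu'.$$

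### Previous proofs

In finite measure the result is older; see [2] and [3, §5], and [4, Theorem 4.2] for flows. There one approximates $\nu$ by averages of normalised pieces of off-diagonal measures. Ryzhikov's *Choice Lemma* then shows that most of the pieces are individually close to $\nu$. The recent exposition [5] also takes this route.

In infinite measure, the simplest proof I know is that of [1]. It has four steps.

1. Write $\nu$ as a limit of combinations of truncated off-diagonal measures, with total weight at most $2$. This is quoted from Ryzhikov and Thouvenot [6]; see also [7, §2].
2. Among all sequences of convex combinations of these measures that converge to a multiple $c\nu$, choose one with $c$ maximal.
3. Show, by discarding terms, renormalising and using maximality, that the terms which are too large on a given rectangle have vanishing total weight. Then show the same for the terms which are too small.
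4. Choose from the remaining terms and pass to a limit.

### What is new

The contribution is the proof. The difficulty in the theorem is to find a single $k$ that is good for many rectangles at once. The proofs above do this by showing that the bad values of $k$ for each rectangle have negligible weight. We instead colour each integer by the rectangle for which it is worst, and add up one inequality per colour. Nothing has to be proved about the weight of any individual colour. This removes steps 2 and 3, and in finite measure it removes the Choice Lemma.

Two ingredients come from the earlier work. One is the count along the diagonals of the squared tower, which underlies step 1 and gives the number $2$ [6, 7]. The other is the standard use of ergodicity to identify limits of almost invariant objects, as in [1, 2, 4]. Both are proved below in a few lines. Beyond basic measure theory, we use only weak\* compactness in $L^\infty$ and Helly's selection theorem.

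## 2. One power for finitely many rectangles

We first record two consequences of the definitions. If both marginals of a measure $\lambda$ are at most $\mu$, then
$$\lambda\big((A\times B)\,\triangle\,(A'\times B')\big)\le\mu(A\,\triangle\,A')+\mu(B\,\triangle\,B').\tag{1}$$

Next, let $Y_j$ be the $j$-th tower without its top level. We have $\mu(E_j)\to0$, since sets of arbitrarily small positive measure are approximated by unions of levels. So $\mu(A\setminus Y_j)\le\mu(A\setminus A_j)+\mu(E_j)\to0$ whenever $\mu(A)<\infty$. By (1),
$$\nu\big(R\setminus(Y_j\times Y_j)\big)\to0\qquad\text{for every rectangle }R.\tag{2}$$

> **Proposition.** *For any rectangles $R_1,\dots,R_r$ of positive $\nu$-measure,*
> $$c:=\sup_{k\in\mathbb Z}\ \min_{1\le i\le r}\ \frac{\Delta^k(R_i)}{\nu(R_i)}\ \ge\ \frac12 .$$

**Proof.** Colour each integer $k$ by an index $i$ at which the minimum is attained. This gives a partition $\mathbb Z=K_1\sqcup\dots\sqcup K_r$ with
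$$\Delta^k(R_i)\le c\,\nu(R_i)\qquad(k\in K_i).\tag{3}$$

The square of the $j$-th tower is divided into *cells* $T^aE_j\times T^bE_j$, where $0\le a,b\le h_j$. The cells with $b-a=k$ form the *$k$-th diagonal*. Let $U_{i,j}$ be the union of the diagonals with $k\in K_i$. We estimate the sum
$$\sigma_j=\sum_{i=1}^r\frac{\nu(R_i\cap U_{i,j})}{\nu(R_i)}$$
in two ways.

*Ergodicity gives $\sigma_j\to1$ along a subsequence.* Pass to a subsequence along which each indicator $\mathbf 1_{U_{i,j}}$ converges weak\* in $L^\infty(\nu)$, say to $f_i$. The map $S$ moves each point of $Y_j\times Y_j$ one cell along its diagonal. Hence
$$\mathbf 1_{U_{i,j}}\circ S=\mathbf 1_{U_{i,j}}\quad\text{and}\quad\sum_i\mathbf 1_{U_{i,j}}=1\qquad\text{on }Y_j\times Y_j.$$
Since $S$ preserves $\nu$, we also have $\mathbf 1_{U_{i,j}}\circ S\to f_i\circ S$ weak\*. By (2), the bounded functions $f_i\circ S-f_i$ and $\sum_i f_i-1$ have integral zero over every rectangle, so they vanish $\nu$-almost everywhere. By ergodicity each $f_i$ is a constant. The $i$-th term of $\sigma_j$ tends to this constant, so $\sigma_j\to\sum_i f_i=1$.

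*Counting cells gives $\sigma_j\le2c+o(1)$.* Fix $j$. Every cell of the $k$-th diagonal has $\Delta^k$-measure $\mu(E_j)$. By invariance these cells also have a common $\nu$-measure, which we write as $p_k\,\mu(E_j)$. Put $p_k=0$ for $|k|>h_j$. Each diagonal starts with a cell contained in $(E_j\times X)\cup(X\times E_j)$, a set of $\nu$-measure at most $2\mu(E_j)$. Therefore
$$\sum_k p_k\le2.\tag{4}$$

By rank one and (1), there are unions of cells $Q_i$ such that $R_i\,\triangle\,Q_i$ has measure at most $\varepsilon_j$ for $\nu$ and for every $\Delta^k$, where $\varepsilon_j\to0$. Comparing the two measures cell by cell, the part of $Q_i$ on the $k$-th diagonal has $\nu$-measure at most $p_k\Delta^k(Q_i)$. So (3) and (4) give
$$\nu(R_i\cap U_{i,j})\ \le\ \varepsilon_j+\sum_{k\in K_i}p_k\,\Delta^k(Q_i)\ \le\ 3\varepsilon_j+c\,\nu(R_i)\sum_{k\in K_i}p_k .$$
Divide by $\nu(R_i)$ and sum over $i$. Each $k$ has exactly one colour, so
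$$\sigma_j\le c\sum_kp_k+o(1)\le 2c+o(1).$$

Together the two estimates give $1\le2c$. ∎

## 3. Proof of the theorem

What remains is routine compactness. List the half-open dyadic squares in $X\times X$ of positive $\nu$-measure as $R_1,R_2,\dots$. By the Proposition, there are integers $k(n)$ with
$$\Delta^{k(n)}(R_i)\ge\Big(\frac12-\frac1n\Big)\nu(R_i)\qquad(i\le n).\tag{5}$$

The measures $\Delta^{k(n)}$ have marginals $\mu$, so they are uniformly bounded on each bounded subset of the plane. By Helly's theorem we may assume that they converge vaguely to a Radon measure $\lambda$. By lower semicontinuity on open sets, the marginals of $\lambda$ are at most $\mu$. In particular, horizontal and vertical lines are $\lambda$-null. Thus $\Delta^{k(n)}(A\times B)\to\lambda(A\times B)$ when $A$ and $B$ are finite unions of bounded intervals. By (1), the same holds for every rectangle.

By (5), $\lambda\ge\frac12\nu$ on every dyadic square. The inequality extends to open sets, which are countable disjoint unions of dyadic squares, and then to Borel sets by outer regularity. Hence $\lambda=\frac12\nu+\nu'$ for a nonnegative Radon measure $\nu'$. ∎

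## 4. Remarks

**The remainder and the operator form.** The limit $\lambda$ is $S$-invariant, because $S$ permutes the rectangles and preserves each $\Delta^k$. So $\nu'$ is $S$-invariant, with marginals at most $\frac12\mu$. Define $P$ on $L^2(\mu)$ by
$$\langle Pf,g\rangle=\int f(y)\overline{g(x)}\,d\nu(x,y),$$
and define $P'$ from $\nu'$ in the same way. Both operators preserve nonnegativity, and both are bounded by the Cauchy–Schwarz inequality. Indicators of sets of finite measure span a dense subspace of $L^2(\mu)$. Hence the operators $f\mapsto f\circ T^{k(n)}$ converge weakly to $\frac12P+P'$, which is the operator form of the theorem in [1].

**Joinings of higher order.** Let $\nu$ be an ergodic $T\times\dots\times T$-invariant measure on $X^d$ with all marginals $\mu$. For $k=(k_2,\dots,k_d)\in\mathbb Z^{d-1}$, let $\Delta^k$ be the image of $\mu$ under $x\mapsto(x,T^{k_2}x,\dots,T^{k_d}x)$. The same proof gives
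$$\Delta^{k(n)}\to\tfrac1d\,\nu+\nu'$$
for some $k(n)$ and some $\nu'\ge0$, in finite or infinite measure.

Indeed, colour $\mathbb Z^{d-1}$ in place of $\mathbb Z$. Let the $k$-th diagonal consist of the cells $T^{a_1}E_j\times\dots\times T^{a_d}E_j$ with $a_l-a_1=k_l$ for $2\le l\le d$. The first cell of a nonempty diagonal has some $a_l=0$, so (4) becomes $\sum_k p_k\le d$. The error $3\varepsilon_j$ becomes $(d+1)\varepsilon_j$, and the conclusion of the Proposition becomes $1\le dc$. In §3, use dyadic cubes. For $d=3$ and finite measure, this is Theorem 1 of [5].

**Atoms.** Suppose that a rank-one system has an atom of mass $m$. Approximating it by unions of levels shows that $\mu(E_j)\to m$. So every atom has mass $m$, and every non-null set has measure at least $m$. The space is therefore purely atomic, and the levels are eventually single points. Any two points lie in a common tower, so $X$ is one orbit. Then $X\times X$ is covered by the graphs of the powers of $T$, which are $S$-invariant. An ergodic self-joining is carried by one of these graphs, and so equals some $\Delta^k$. The theorem holds with $k(n)=k$ and $\nu'=\frac12\nu$.
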